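\documentclass{article}
\title{Asymptotically optimal channel hopping sequences\\ with maximum rendezvous diversity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amsthm,amssymb,parskip}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem*{problem}{Problem}
\newtheorem*{maintheo}{Main Theorem}
\newtheorem*{maincor}{Corollary to Main Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\maketitle

\begin{abstract}
A periodic sequence over $N$ channels has maximum rendezvous diversity if any two of its shifts meet on every channel. Its period must be at least $N^2$, and the best previous construction known to us has period $(2+o(1))N^2$. We construct such sequences with period $(1+o(1))N^2$, which answers an open question stated by Chang, Sheu, and Lin. More generally, for each fixed $r\ge2$, we show that the least period of a sequence in which any $r$ shifts meet simultaneously on every channel is $(1+o(1))N^r$. The construction interleaves a shift register sequence with the ratios of its consecutive terms.
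\end{abstract}

\section{Introduction}

Suppose that two radios hop between channels 0 and 1, each repeating the pattern $001011$. Their clocks need not agree. Whatever the offset between them, in any six consecutive steps they are together at least once on channel 0 and at least once on channel 1. They will therefore find each other even if one channel is blocked. A sequence with this property is said to have \emph{maximum rendezvous diversity}.

In general, call a periodic sequence $u$ over an alphabet of $N$ channels an \emph{$r$-rendezvous cycle} if, for all integers $d_1,\dots,d_r$ and every channel $c$, there is a time $t$ with
$$u_{t+d_1}=u_{t+d_2}=\cdots=u_{t+d_r}=c.$$
Let $P_r(N)$ be the least period of such a sequence. Maximum rendezvous diversity is the case $r=2$.

Bian and Park \cite{BP} showed that two users need a period of at least $N^2$. The corresponding bound for $r$ users holds even if they may follow different sequences, which need not be periodic. We include the short proof.

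\begin{lem}\label{lower}
Let $u^{(1)},\dots,u^{(r)}$ be infinite sequences over $N$ channels. Suppose that for all $d_1,\dots,d_r\ge0$ and every channel $c$, there is a $t$ with $0\le t<T$ such that $u^{(i)}_{t+d_i}=c$ for all $i$. Then $T\ge N^r$. In particular, $P_r(N)\ge N^r$.
\end{lem}
\begin{proof}
Let $f_i(c)$ be the proportion of the first $M$ terms of $u^{(i)}$ that equal $c$. By averaging, some channel $c$ satisfies $\sum_i f_i(c)\le r/N$. Choose the $d_i$ independently and uniformly from $\{0,\dots,M-1\}$. For fixed $t<T$, the probability that $u^{(i)}_{t+d_i}=c$ is at most $f_i(c)+T/M$. A union bound over $t$ and the AM--GM inequality give
$$1\le T\prod_{i=1}^r\Big(f_i(c)+\frac TM\Big)\le T\Big(\frac1N+\frac TM\Big)^r.$$
Now let $M\to\infty$.
\end{proof}

Two users can attain $N^2$ if they are assigned different roles in advance \cite{BP}. The difficulty arises when they are identical and must follow the same sequence. The following question is stated as open by Chang, Sheu, and Lin \cite{CSL}.

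\begin{problem}
Are there sequences with maximum rendezvous diversity whose period is $(1+o(1))N^2$?
\end{problem}

In 2010, Shin, Yang, and Kim \cite{SYK} constructed sequences of period $(3+o(1))N^2$. In 2013, Gu, Hua, Wang, and Lau \cite{GHWL} formulated the problem as one of packing disjoint difference bases into a cyclic group. They gave another construction with constant 3, and proved that $P_2(N)\ge N^2+N$.

The constant was later lowered to $2.5$; see the account in \cite{CSL}. In 2021, Chang, Sheu, and Lin used perfect difference sets to obtain the best bound that we know of in the literature.

\begin{theo}[Chang, Sheu, and Lin]
$P_2(N)\le(2+o(1))N^2$.
\end{theo}

Lin and Chang \cite{LC} reached period $N^2-N+1$, for $N-1$ a prime power, by giving up full diversity: each offset is guaranteed a meeting on at least $N-2$ channels. A different model, in which a user's sequence may depend on the set of channels available to that user, is studied by Chen, Russell, Samanta, and Sundaram \cite{CRSS}.

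We answer the problem affirmatively, and do so for any fixed number of users.

\begin{maintheo}
Fix $r\ge2$, and let $\delta=\min(1/r,\,0.475)$. Then
$$N^r\le P_r(N)\le N^r+O_r\big(N^{r-\delta}\big).$$
In particular, $P_2(N)=N^2+O(N^{1.525})$.
\end{maintheo}

In view of Lemma \ref{lower}, identical users can thus meet on every channel asymptotically as fast as users with individually assigned sequences.

The result also has an additive form. Following Alon, Bukh, and Sudakov \cite{ABS}, call a subset of a group \emph{$r$-universal} if it contains a translate of every set of at most $r$ elements. They proved that every cyclic group of order $n$ has an $r$-universal subset of size $O(n^{1-1/r})$. We show that the whole group can be partitioned into sets of this average size.

\begin{maincor}
Fix $r\ge2$, and let $\nu_r(n)$ be the largest number of parts in a partition of $\Z_n$ into $r$-universal sets. As $n\to\infty$,
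$$\big(r^{-1/r}-o(1)\big)\,n^{1/r}\le\nu_r(n)\le n^{1/r}.$$
Along the values $n=q^r-1$ with $q$ a prime power, $\nu_r(n)=(1-o(1))\,n^{1/r}$.
\end{maincor}

Our starting point is a maximal-length linear recurring sequence of order $r$ over $\F_q$. It is classical that $r$ linearly independent shifts of this sequence meet on every nonzero symbol. For $r=2$, this is the affine difference set of Bose \cite{Bose}. Dependent shifts, however, may meet on no nonzero symbol at all. We set aside $O(q^{1-1/r})$ symbols, and whenever one of them comes up we read from a second sequence instead. The second sequence succeeds for dependent shifts, and it is invariant under multiplication by scalars. This invariance lets us move its meetings into the time slots that were set aside.

\section{Definitions}

\subsection{General}
Throughout, $r\ge2$ is a fixed integer. We write $\Z_n$ for the integers modulo $n$, and $F^*$ for the multiplicative group of a field $F$.

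If $F=\F_q$ and $K=\F_{q^k}$, then $\Tr:K\to F$ denotes the trace. We use only that $\Tr$ is $F$-linear and that the bilinear form $(x,y)\mapsto\Tr(xy)$ is nondegenerate. This has two consequences.
\begin{enumerate}
\item[(T1)] If $g_1,\dots,g_k$ is a basis of $K$ over $F$, then $x\mapsto(\Tr(g_1x),\dots,\Tr(g_kx))$ is a bijection from $K$ to $F^k$.
\item[(T2)] If elements $g_i$ span a proper $F$-subspace of $K$, then some $z\in K^*$ satisfies $\Tr(g_iz)=0$ for all $i$.
\end{enumerate}

\subsection{Universal Sets}
A subset $S$ of a finite abelian group $G$ is \textbf{$r$-universal} if for all $d_1,\dots,d_r\in G$, not necessarily distinct, there is a $t\in G$ with $t+d_i\in S$ for every $i$. In a multiplicative group, the condition reads $td_i\in S$.

A set is 2-universal exactly when $S-S=G$. Such a set is also called a \textbf{difference basis}. For example, $\{0,1,3\}$ is a difference basis of both $\Z_6$ and $\Z_7$.

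\subsection{Cycles}
A \textbf{cycle of length $n$} is a sequence $(u_t)$ indexed by $\Z_n$, which we also regard as a periodic sequence indexed by $\Z$. It is an $r$-rendezvous cycle exactly when each of the sets $\{t:u_t=c\}$ is $r$-universal.

\begin{rem}
To obtain an $r$-rendezvous cycle of length $n$ on $N$ channels, it suffices to find at least $N$ pairwise disjoint $r$-universal sets in a cyclic group of order $n$. We give $N$ of them to the $N$ channels and fill the remaining positions arbitrarily.
\end{rem}

\section{Products and Extensions}
This section gives two ways of moving universal sets to larger cyclic groups.

\subsection{Construction}
Let $S\subseteq\Z_m$. If $S'\subseteq\Z_{m'}$ and $\gcd(m,m')=1$, the \textbf{product} of $S$ and $S'$ is
$$S\otimes S'=\{t\in\Z_{mm'}: t\bmod m\in S,\ t\bmod m'\in S'\}.$$
For $n\ge m$, the \textbf{extension} of $S$ to $\Z_n$ is
$$S^{[n]}=\{t\in\{0,\dots,n-1\}: t\bmod m\in S\},$$
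viewed as a subset of $\Z_n$. We do not require $m$ to divide $n$.

\subsection{Example}
If $S=\{0,1\}\subseteq\Z_3$ and $S'=\{0,1,3\}\subseteq\Z_7$, then
$$S\otimes S'=\{0,1,3,7,10,15\}\subseteq\Z_{21},\qquad S^{[7]}=\{0,1,3,4,6\}\subseteq\Z_7.$$

\subsection{Properties}
\begin{lem}\label{product}
If $S$ and $S'$ are $r$-universal, then so is $S\otimes S'$.
\end{lem}
\begin{proof}
Given $d_1,\dots,d_r$, choose a residue modulo $m$ that translates all of them into $S$, and a residue modulo $m'$ that translates all of them into $S'$. The Chinese remainder theorem provides a $t$ with both residues.
\end{proof}

\begin{lem}\label{extension}
If $S\subseteq\Z_m$ is $r$-universal and $n\ge rm$, then $S^{[n]}$ is $r$-universal.
\end{lem}
\begin{proof}
Given $d_1,\dots,d_r\in\Z_n$, mark the points $-d_1,\dots,-d_r$. They cut $\Z_n$ into at most $r$ arcs, each of which starts at a marked point and contains no other. Some arc has at least $m$ elements. Let $t_0$ be its first point.

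Let $e_i\in\{0,\dots,n-1\}$ represent $t_0+d_i$. For $1\le h<m$ the point $t_0+h$ is unmarked, so $e_i+h\ne n$. Hence $e_i+m-1<n$ for every $i$. Since $S$ is $r$-universal, there is an $h\in\{0,\dots,m-1\}$ with $(e_i+h)\bmod m\in S$ for all $i$. Then $t_0+h+d_i\in S^{[n]}$ for all $i$.
\end{proof}

\section{Reserves}\label{reserves}
The symbols that we set aside must contain several disjoint universal sets, and yet form a vanishing fraction of the alphabet. Translates of one small universal set will not serve, since any two of them intersect.

\subsection{Definition}
An \textbf{$(r,s)$-reserve} in a cyclic group is a family of $s$ pairwise disjoint $r$-universal sets $E_1,\dots,E_s$. Its \textbf{size} is $|E_1|+\cdots+|E_s|$.

\subsection{Existence}
We will multiply a reserve of bounded length by a single sparse universal set.

\begin{lem}\label{mask}
For every $s$, there is a power of two $n_0=n_0(r,s)$ such that $\Z_{n_0}$ has an $(r,s)$-reserve.
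\end{lem}
\begin{proof}
Color the elements of $\Z_n$ independently and uniformly with $s$ colors. Let $D=\{d_1,\dots,d_r\}$. A translate $D+t$ meets $D+t'$ for at most $r^2$ values of $t'$, so $D$ has at least $n/r^2$ pairwise disjoint translates. Each of them lies in a given color class with probability at least $s^{-r}$, independently of the others. Therefore the probability that some color class is not $r$-universal is at most
$$s\,n^r\,(1-s^{-r})^{n/r^2}.$$
This is less than 1 for all large $n$.
\end{proof}

In particular, $P_r(N)$ is finite for every $N$. The next lemma uses Singer's cyclic model of projective space \cite{Singer}. Its application to universal sets is due to Alon, Bukh, and Sudakov \cite{ABS}.

\begin{lem}\label{singer}
Let $p$ be a prime power and $v=1+p+\cdots+p^r$. Then $\Z_v$ has an $r$-universal subset $S$ with $|S|<v/p$.
\end{lem}
\begin{proof}
The group $\F_{p^{r+1}}^*/\F_p^*$ is cyclic of order $v$. Let $S$ consist of the classes of the nonzero elements whose trace to $\F_p$ is zero. Then $|S|=1+p+\cdots+p^{r-1}<v/p$. Any $r$ nonzero elements $g_1,\dots,g_r$ span a proper subspace of $\F_{p^{r+1}}$. By (T2), there is a $z\ne0$ for which the class of every $g_iz$ lies in $S$.
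\end{proof}

\begin{theo}\label{reserve}
For every $s$, there is a constant $B=B(r,s)$ such that, for all sufficiently large $n$, the group $\Z_n$ has an $(r,s)$-reserve of size at most $Bn^{1-1/r}$.
\end{theo}
\begin{proof}
Let $M_1,\dots,M_s\subseteq\Z_{n_0}$ be the reserve from Lemma \ref{mask}. Let $p$ be the largest power of two with $2rn_0p^r\le n$. For large $n$ we have $p\ge2$, and by maximality
$$p>\frac12\Big(\frac{n}{2rn_0}\Big)^{1/r}.$$
Take $v$ and $S$ from Lemma \ref{singer}. Since $v$ is odd, it is coprime to $n_0$. Since $v<2p^r$, we have $rn_0v\le n$. By Lemmas \ref{product} and \ref{extension}, the sets
$$E_j=(M_j\otimes S)^{[n]},\qquad 1\le j\le s,$$
are $r$-universal. They are disjoint because the $M_j$ are. They all lie in $S^{[n]}$, so their total size is at most $(n/v+1)|S|\le2n/p$. We may therefore take $B=4(2rn_0)^{1/r}$.
\end{proof}

\section{Two Users}\label{two}
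For $r=2$ a single difference basis is enough as a reserve, and the construction is fully explicit. This section does not depend on Section \ref{reserves}.

\subsection{Construction}
Let $F=\F_q$ and $K=\F_{q^2}$, and let $\omega$ generate $K^*$. Put $m_t=\Tr(\omega^t)$. Let $E$ be a 2-universal subset of the multiplicative group $F^*$. Define a cycle of length $q^2-1$ by
$$u_t=\begin{cases} m_{t+1}/m_t & \text{if } m_t\in E,\\ m_t & \text{otherwise.}\end{cases}$$
The channels are the elements of $F^*\setminus E$. Any term that is not a channel may be replaced by an arbitrary channel.

\subsection{Example}
Take $q=7$ and $E=\{1,3,6\}$, so that the channels are $2$, $4$, and $5$. The recurrence $m_{t+2}=m_{t+1}+4m_t$ has period 48. Up to a shift, the cycles $m$ and $u$ are the following arrays, read row by row. A star marks a position that may be filled freely.
$$
m:\ \begin{matrix}
0&1&1&5&2&1&2&6\\
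0&3&3&1&6&3&6&4\\
0&2&2&3&4&2&4&5\\
0&6&6&2&5&6&5&1\\
0&4&4&6&1&4&1&3\\
0&5&5&4&3&5&3&2
\end{matrix}
\qquad\quad
u:\ \begin{matrix}
{*}&*&5&5&2&2&2&*\\
{*}&*&5&*&4&2&*&4\\
{*}&2&2&*&4&2&4&5\\
{*}&*&5&2&5&2&5&*\\
{*}&4&4&*&4&4&*&*\\
{*}&5&5&4&4&5&*&2
\end{matrix}
$$
The offsets for which $m$ fails are the nonzero multiples of 8, which move each entry within its column. In $u$, these offsets are served on channels 5, 4, and 2 by the third, fifth, and sixth columns respectively.

\subsection{Properties}
\begin{lem}\label{twoWorks}
For every $c\in F^*\setminus E$, the set $\{t:u_t=c\}$ is a difference basis of $\Z_{q^2-1}$.
\end{lem}
\begin{proof}
Fix an offset $d$. We look for a $t$ with $u_t=u_{t+d}=c$.

If $\omega^d\notin F$, then $1,\omega^d$ is a basis of $K$. By (T1), there is an $x$ with $\Tr(x)=\Tr(\omega^dx)=c$. Since $c\ne0$, we have $x=\omega^t$ for some $t$. Then $m_t=m_{t+d}=c\notin E$, so $u_t=u_{t+d}=c$.

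If $\omega^d=\lambda\in F^*$, then $m_{t+d}=\lambda m_t$ for all $t$. Choose $e\in E$ with $\lambda e\in E$. By (T1) for the basis $1,\omega$, there is a $t$ with $(m_t,m_{t+1})=(e,ce)$. Then $(m_{t+d},m_{t+d+1})=(\lambda e,c\lambda e)$. Both $u_t$ and $u_{t+d}$ are given by the first line of the definition, and both equal $c$.
\end{proof}

\begin{theo}\label{explicit}
If $q$ is a prime power and $1\le N\le q-1-2\big\lceil\sqrt{(q-1)/2}\,\big\rceil$, then $P_2(N)\le q^2-1$.
\end{theo}
\begin{proof}
Let $a=\lceil\sqrt{(q-1)/2}\,\rceil$. The differences of the set
$$\{0,1,\dots,a-1\}\cup\{a,2a,\dots,a^2\}$$
include every integer from $-a^2$ to $a^2$. As $2a^2\ge q-1$, its reduction modulo $q-1$ is a difference basis. Since $F^*$ is cyclic of order $q-1$, we may take $|E|\le2a$ in Lemma \ref{twoWorks}.
\end{proof}

\begin{rem}
For infinitely many $N$, this gives $P_2(N)\le N^2+2\sqrt2\,N^{3/2}+O(N)$. The improvement over $2N^2$ appears at moderate sizes. For instance, $q=128$ gives 111 channels with period $16383<1.33\cdot111^2$.
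\end{rem}

\section{Proof of the Main Theorem}
With more than two users there is a new obstacle. Dependent shifts can still be made to satisfy $m_{t+1}=c\,m_t$ simultaneously, but for some of the users both sides may be zero. We avoid this by interleaving several translates of the ratio sequence, and showing that they cannot all fail at once.

\subsection{Preliminaries}
Let $F=\F_q$ and $K=\F_{q^r}$, and let $\omega$ generate $K^*$. Then $\omega$ has degree $r$ over $F$. Put
$$s=r(r-1)+1.$$

\begin{lem}\label{cauchy}
If $b_1,\dots,b_r\in F$ are distinct, then $(\omega-b_1)^{-1},\dots,(\omega-b_r)^{-1}$ is a basis of $K$ over $F$.
\end{lem}
\begin{proof}
Suppose that $\sum_j\lambda_j(\omega-b_j)^{-1}=0$ with $\lambda_j\in F$. The polynomial
$$f(X)=\sum_{j=1}^r\lambda_j\prod_{l\ne j}(X-b_l)\in F[X]$$
has degree less than $r$ and vanishes at $\omega$, so it is zero. Evaluating at $b_j$ gives $\lambda_j=0$.
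\end{proof}

\begin{lem}\label{nonzero}
Let $b_1,\dots,b_s\in F$ be distinct, and let $h_1,\dots,h_r\in K^*$. Then there is a $j$ such that
$$\Tr\Big(\frac{h_i}{\omega-b_j}\Big)\ne0\qquad\text{for all } 1\le i\le r.$$
\end{lem}
\begin{proof}
For each $i$, the linear functional $y\mapsto\Tr(h_iy)$ is nonzero, so it cannot vanish on a basis. By Lemma \ref{cauchy}, it vanishes at $(\omega-b_j)^{-1}$ for at most $r-1$ values of $j$. Altogether, at most $r(r-1)<s$ values of $j$ are excluded.
\end{proof}

\subsection{Constructing the Cycle}
Let $q$ be large. By Theorem \ref{reserve}, the cyclic group $F^*$ has an $(r,s)$-reserve $E_1,\dots,E_s$ whose union $E$ satisfies $|E|\le Bq^{1-1/r}$. Here $B$ depends only on $r$. Choose distinct elements $a_1,\dots,a_s\in F$, and define $\chi:K^*\to F$ by
$$\chi(x)=\begin{cases}\dfrac{\Tr(\omega x)}{\Tr(x)}-a_j & \text{if } \Tr(x)\in E_j,\\[10pt] \Tr(x) & \text{if } \Tr(x)\notin E.\end{cases}$$
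This is well defined because the $E_j$ are disjoint and do not contain 0. Our cycle is $u_t=\chi(\omega^t)$, of length $q^r-1$. As before, the channels are the elements of $F^*\setminus E$.

\begin{rem}
The term $u_t$ depends only on $m_t$ and $m_{t+1}$, where $m_t=\Tr(\omega^t)$ satisfies a linear recurrence of order $r$. A user therefore needs only $O(r)$ field operations and one table lookup per step.
\end{rem}

\subsection{Finding the Meetings}
\begin{theo}\label{works}
For every $c\in F^*\setminus E$, the set $\chi^{-1}(c)$ is $r$-universal in $K^*$.
\end{theo}
\begin{proof}
Let $g_1,\dots,g_r\in K^*$. We must find an $x\in K^*$ with $\chi(g_ix)=c$ for all $i$.

\emph{Case 1: $g_1,\dots,g_r$ are linearly independent over $F$.} By (T1), there is an $x$ with $\Tr(g_ix)=c$ for all $i$. Since $c\ne0$, we have $x\ne0$. Since $c\notin E$, we have $\chi(g_ix)=c$.

\emph{Case 2: $g_1,\dots,g_r$ are linearly dependent over $F$.} By (T2), there is a $z\in K^*$ with $\Tr(g_iz)=0$ for all $i$. Apply Lemma \ref{nonzero} with $b_j=a_j+c$ and $h_i=g_iz$. It gives a $j$ for which the elements
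$$\tau_i=\Tr\Big(\frac{g_iz}{\omega-a_j-c}\Big),\qquad1\le i\le r,$$
all lie in $F^*$. Because $E_j$ is $r$-universal in $F^*$, there is a $\lambda\in F^*$ with $\lambda\tau_i\in E_j$ for all $i$. Set
$$x=\frac{\lambda z}{\omega-a_j-c}.$$
For every $i$ we then have $\Tr(g_ix)=\lambda\tau_i\in E_j$, and
$$\Tr(\omega g_ix)-(a_j+c)\Tr(g_ix)=\Tr\big((\omega-a_j-c)g_ix\big)=\lambda\Tr(g_iz)=0.$$
Hence $\chi(g_ix)=(a_j+c)-a_j=c$.
\end{proof}

The sets $\chi^{-1}(c)$ are pairwise disjoint, and $K^*$ is cyclic. So for every sufficiently large prime power $q$,
\begin{equation}\label{count}
\nu_r(q^r-1)\ \ge\ q-1-Bq^{1-1/r}.
\end{equation}

\begin{maintheo}
Fix $r\ge2$, and let $\delta=\min(1/r,\,0.475)$. Then
$$N^r\le P_r(N)\le N^r+O_r\big(N^{r-\delta}\big).$$
\end{maintheo}
\begin{proof}
The lower bound is Lemma \ref{lower}.

For the upper bound we use the theorem of Baker, Harman, and Pintz \cite{BHP}: for all sufficiently large $X$, the interval $[X-X^{0.525},X]$ contains a prime. Let $\theta=1-\delta=\max(1-1/r,\,0.525)$, and put
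$$X=N+2(B+2)N^\theta.$$
For large $N$ we have $X\le2N$, and there is a prime $q$ with $X-X^\theta\le q\le X$. Then
$$q-1-Bq^{1-1/r}\ \ge\ X-(B+2)X^\theta\ \ge\ X-2(B+2)N^\theta=N.$$
By \eqref{count}, there is an $r$-rendezvous cycle on $N$ channels whose length is
$$q^r-1\le X^r=N^r+O_r\big(N^{r-1+\theta}\big)=N^r+O_r\big(N^{r-\delta}\big).\qedhere$$
\end{proof}

\begin{rem}
The prime number theorem is enough for the asymptotic formula $P_r(N)=(1+o(1))N^r$.
\end{rem}

\begin{maincor}
For fixed $r\ge2$, we have $\big(r^{-1/r}-o(1)\big)n^{1/r}\le\nu_r(n)\le n^{1/r}$. Along the values $n=q^r-1$ with $q$ a prime power, $\nu_r(n)=(1-o(1))n^{1/r}$.
\end{maincor}
\begin{proof}
A partition of $\Z_n$ into $N$ sets that are $r$-universal is an $r$-rendezvous cycle on $N$ channels, so $n\ge N^r$ by Lemma \ref{lower}. This gives the upper bound. Together with \eqref{count}, it also gives the last assertion.

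For the lower bound, fix $0<\varepsilon<1$ and let $N=\lfloor(1-\varepsilon)(n/r)^{1/r}\rfloor$. For large $n$, the Main Theorem shows that $m=P_r(N)$ satisfies $rm\le n$. Partition $\Z_m$ into $N$ sets that are $r$-universal. Their extensions partition $\Z_n$, and they are $r$-universal by Lemma \ref{extension}.
\end{proof}

\section{Future Directions}

\subsection{The Second-Order Term}
We have not determined the order of $P_2(N)-N^2$. It is at least $N$ by \cite{GHWL}, and it is $O(N^{3/2})$ for infinitely many $N$ by Theorem \ref{explicit}. A difference basis of $\F_q^*$ has at least $\sqrt{q-1}$ elements, so a better choice of $E$ in Section \ref{two} can improve the constant but not the exponent $3/2$.

\subsection{Prescribed Periods}
For general $n$, the two bounds on $\nu_r(n)$ differ by a factor of $r^{1/r}$. Is $\nu_r(n)=(1-o(1))n^{1/r}$ as $n\to\infty$ through all integers? For $r=2$, this would imply that every cyclic group of order $n$ has a difference basis of size $(1+o(1))\sqrt n$, which to our knowledge is itself open.

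\subsection{An Unknown Number of Users}
If the number of users is only known to be at most $R$, one sequence can achieve the right order of magnitude for all $2\le r\le R$. Take an $(R,R-1)$-reserve $M_2,\dots,M_R$ in $\Z_{n_0}$ from Lemma \ref{mask}. By \eqref{count}, there is a power of two $q=O_R(N)$ such that for each $r\le R$ we have an $r$-rendezvous cycle $u^{(r)}$ on $N$ channels of length $q^r-1$. Put $u_t=u^{(r)}_t$ whenever $t\bmod n_0\in M_r$, and fill any other positions arbitrarily. Since $n_0$ and $q^r-1$ are coprime, Lemma \ref{product} shows that any $r$ users meet on every channel within $n_0(q^r-1)=O_R(N^r)$ steps. We do not know whether a single sequence can achieve $(1+o(1))N^r$ steps for both $r=2$ and $r=3$.

\end{document}
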